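\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Amod}{A\mbox{-}{\rm mod}}
\newcommand{\udim}{\underline{\rm dim}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Width at irrational slopes over tubular algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harland and Prest showed that the modules of any given positive irrational slope over a tubular algebra have a lattice of pp formulas of width $\infty$. We give a short proof which treats all tubular algebras at once and works only with homogeneous tubes. It shows that the top of each non-trivial interval is the sum of two smaller elements of that interval. From this we obtain a superdecomposable pure-injective module of the given slope, with no assumption of countability.\footnote{16G20, 16G70, 03C60; tubular algebra, irrational slope, pp formula, width, superdecomposable pure-injective module}
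\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Ringel's description \cite[Chpt.~5]{Rin} of the finite-dimensional modules over a tubular algebra $A$ arranges them along a line. Between a preprojective and a preinjective component lie families of tubes, one for each ``slope'' in ${\mathbb Q}_{\geq 0}\cup\{\infty\}$. Reiten and Ringel \cite{ReiRin} extended slope to infinite-dimensional modules, where it also takes irrational values. For a positive irrational $r$, the modules of slope $r$ form a definable subcategory $\cD_r$, all of whose nonzero objects are infinite-dimensional.

Harland and Prest \cite[7.4]{HarPre}, following Harland's thesis \cite{Har}, proved that the lattice of pp formulas for $\cD_r$ has width $\infty$. For countable $A$, a theorem of Ziegler \cite{Zie} then provides a superdecomposable pure-injective module of slope $r$. Their proof is carried out first for the algebras $C(4,\lambda)$, $C(6)$, $C(7)$ and $C(8)$. It combines calculations with the quadratic forms of these algebras, dimension estimates in non-homogeneous tubes and an arithmetical result on gaps between dimensions. The conclusion is then transported to the other tubular algebras by tilting. The categories $\cD_r$ have since been studied in, for instance, \cite{AngKus}, \cite{Gre} and \cite{PreAtom}, but we know of no other proof of this theorem.

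The proof given here needs none of those steps. We attach to each pp formula $\phi$ a real number $\delta(\phi)$, a limit of normalised dimensions, and check that $\delta$ is strictly increasing on the lattice for $\cD_r$ (\ref{faithful}). A counting argument (\ref{factor}) shows that every formula is equivalent on $\cD_r$ to a finite sum of formulas on which $\delta$ is as small as we please. Hence the top of a non-trivial interval is always a sum of two smaller elements of the interval, and so no such interval is a chain (\ref{main}). The only arithmetic involved is that $ar-b$ takes arbitrarily small positive values, for positive integers $a,b$. The statement about sums also lets us remove the hypothesis of countability (\ref{superdec}), which appears to be new.

We rely on Ringel's structure theorem and on standard model theory of modules. No result of \cite{HarPre} is used, but two ideas from that paper are. One is that near $r$ the dimension of a pp-pair is a linear function of the dimension vector, which can be evaluated at a real vector of slope $r$ (\cite[3.9, 3.11]{HarPre}). The other is to look for incomparable formulas of the form $\psi+\theta$, with $\theta$ freely realised in a quasisimple module (\cite[6.1]{HarPre}). Our function $\rho_r$ is the analogue of the real-valued rank of a holomorphic bundle on a noncommutative torus, and \ref{saturation} is a version for modules of the positivity of that rank. In that setting Polishchuk \cite[\S 1]{Pol} makes use of morphisms to stable objects of small rank. The universal morphism in \ref{factor} is of the kind familiar from tubular mutations \cite{LenMel}.

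\section{Background}

Throughout, $k$ is an algebraically closed field, $A$ is a tubular $k$-algebra and $r$ is a positive irrational. Modules are left modules and $\Amod$ is the category of finite-dimensional ones. We write $(X,Y)$ for ${\rm Hom}_A(X,Y)$, $V^*$ for the $k$-dual of $V$ and $\tau$ for the Auslander--Reiten translate.

\subsection{Tubular algebras}\label{sectub}

The Euler form on ${\rm K}_0(A)$ is given by
$$\langle \udim\, X,\udim\, Y\rangle=\sum_{i\geq 0}(-1)^i\dim\Ext^i(X,Y).$$
Let $h_0,h_\infty$ be the canonical radical vectors of $A$, see \cite[\S 5.1]{Rin}. Every vector $h$ in their span satisfies $\langle h,-\rangle=-\langle -,h\rangle$. For real $s>0$ and $X\in\Amod$ set
$$h_s=h_0+sh_\infty,\qquad \rho_s(X)=\langle\udim\, X,h_s\rangle .$$
The function $\rho_s$ is additive on exact sequences.

The indecomposables of $\Amod$ are partitioned into a preprojective component $\cP_0$, tubular families $\cT_q$ for $q\in{\mathbb Q}_{\geq0}\cup\{\infty\}$, and a preinjective component $\cQ_\infty$. For real $s>0$ put $\cP_s=\cP_0\cup\bigcup_{q<s}\cT_q$ and $\cQ_s=\bigcup_{q>s}\cT_q\cup\cQ_\infty$. We need the following parts of Ringel's theorem.

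\begin{theorem}\label{ringel} {\rm (\cite[\S 5.2, 3.1(5)]{Rin})} Let $q=b/a$, where $a,b$ are positive integers.

\noindent {\rm (a)} The function $\rho_q$ is positive on $\cP_q$, zero on $\cT_q$ and negative on $\cQ_q$.

\noindent {\rm (b)} $(\cT_q,\cP_q)=(\cQ_q,\cT_q)=(\cQ_q,\cP_q)=0$.

\noindent {\rm (c)} $\cT_q$ is a family of pairwise orthogonal standard stable tubes, all but finitely many of them homogeneous. Its modules have injective dimension $1$.

\noindent {\rm (d)} There are infinitely many non-isomorphic indecomposable modules with dimension vector $ah_0+bh_\infty$.
\end{theorem}

A module in $\add\cP_r$ lies in $\add\cP_q$ for all rationals $q$ close enough to $r$, on either side, and similarly for $\cQ$. Also $\rho_r$ is a convex combination of $\rho_q$ and $\rho_{q'}$ whenever $q<r<q'$. It follows that $\rho_r$ is positive on $\cP_r$ and negative on $\cQ_r$, and that $(\cQ_r,\cP_r)=0$. Note that $\add\cP_s$ is closed under submodules, whether $s$ is rational or not.

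Every indecomposable in $\Amod$ lies in $\cP_r$ or in $\cQ_r$. So each $X\in\Amod$ has a largest submodule $tX$ belonging to $\add\cQ_r$, and $X/tX\in\add\cP_r$. Any morphism $X\to Y$ takes $tX$ into $tY$.

An arbitrary module $D$ has {\bf slope} $r$ if $(D,\cP_r)=0=(\cQ_r,D)$. The class $\cP_r$ is a union of Auslander--Reiten components and consists of non-injective modules of projective dimension at most $1$. For $X\in\cP_r$ we therefore have the Auslander--Reiten formula $\Ext^1(X,D)^*\simeq(D,\tau X)$, with no restriction on $D$ (see \cite[\S 3.3]{AngKus}). Hence the category of modules of slope $r$ is
$$\cD_r=\{D:\Ext^1(\cP_r,D)=0=(\cQ_r,D)\}.$$
For $X\in\Amod$ the functors $(X,-)$ and $\Ext^1(X,-)$ commute with direct products and direct limits, and $\cD_r$ is a definable subcategory (\cite[10.2.35, 10.2.36]{PreNBK}). In particular it is closed under products, direct summands and pure-injective hulls.

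\subsection{Pp formulas}

Our reference for this material is \cite{PreNBK}. The pp formulas in one free variable, up to equivalence, form a modular lattice ${\rm pp}_A$. Its operations $\wedge$ and $+$ give the intersection and the sum of solution sets. For $\psi\leq\phi$, the functor $X\mapsto\phi(X)/\psi(X)$ commutes with direct products and direct limits. A {\bf free realisation} of $\phi$ is a module $M\in\Amod$ together with an element $m\in M$ such that
$$\phi(X)=\{f(m):f\in(M,X)\}\quad\mbox{for every module }X.$$
Each pp formula has one, and each element of a finite-dimensional module freely realises some pp formula (\cite[1.2.6, 1.2.14, 1.2.17]{PreNBK}). The following consequence is standard.

\begin{lemma}\label{present} For pp formulas $\psi\leq\phi$ there is a morphism $u:M\to N$ in $\Amod$ such that, for every module $X$, the cokernel of $(u,X):(N,X)\to(M,X)$ is isomorphic to $\phi(X)/\psi(X)$.
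\end{lemma}

\begin{proof} Let $m\in M$ and $m'\in M'$ freely realise $\phi$ and $\psi$. Since $m'\in\phi(M')$, there is $w:M\to M'$ with $w(m)=m'$. Let $u:M\to M'\oplus M/Am$ have components $w$ and the projection. A morphism $f:M\to X$ satisfies $f(m)\in\psi(X)$ iff $f-gw$ kills $m$ for some $g:M'\to X$, that is, iff $f$ factors through $u$.
\end{proof}

Write $\phi\sim_r\psi$ if $\phi(D)=\psi(D)$ for all $D\in\cD_r$. The {\bf lattice of pp formulas for} $\cD_r$ is the quotient $L_r={\rm pp}_A/{\sim_r}$. A modular lattice has {\bf width} $\infty$, or undefined width, exactly when the transfinite process of collapsing the intervals which are chains never reduces it to a point (see \cite[\S 7]{Zie}, \cite[\S 7.3]{PreNBK}). This certainly holds if the lattice has more than one element and no non-trivial interval is a chain.

\subsection{Pure-injective modules}

A nonzero module is {\bf superdecomposable} if none of its direct summands is indecomposable. The {\bf pp-type} of an element is the set of pp formulas which it satisfies. The next result collects two basic facts, which are used only in Section \ref{secuncount}.

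\begin{theorem}\label{hull} {\rm (\cite[3.6, 4.4]{Zie}, see also \cite[\S 4.3]{PreNBK})}

\noindent {\rm (a)} Let $a$ be an element of a module $D$. The pure-injective hull of $D$ has a direct summand $H(a)$, containing $a$, such that every morphism from $H(a)$ which preserves the pp-type of $a$ is an embedding.

\noindent {\rm (b)} Let $N$ be an indecomposable pure-injective module and let $b\in N$ satisfy neither of the pp formulas $\phi_1,\phi_2$. Then there is a pp formula $\chi$ such that $b$ satisfies $\chi$ but not $(\chi\wedge\phi_1)+(\chi\wedge\phi_2)$.
\end{theorem}

\section{Measuring pp formulas at an irrational cut}\label{secmeasure}

We begin by picking out quasisimple modules on which $\rho_r$ is small.

\begin{lemma}\label{small} Let $\epsilon>0$. There are positive rationals $q\in(r-\epsilon,r)$ and $c$, and an infinite sequence $E_1,E_2,\dots$ of modules in $\cT_q$, all with dimension vector $ch_q$, such that:

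\noindent {\rm (a)} $\End(E_i)=k$, and $(E_i,E_j)=0$ for $i\neq j$;

\noindent {\rm (b)} $0<\rho_r(E_i)<\epsilon$;

\noindent {\rm (c)} for every $X\in\Amod$ we have $\Ext^1(X,E_i)\simeq(E_i,X)^*$ and
$$\dim(X,E_i)-\dim(E_i,X)=c\rho_q(X).$$
\end{lemma}

\begin{proof} As $r$ is irrational, we can choose positive integers $a,b$ such that $0<ar-b<\epsilon$ and $(ar-b)\langle h_0,h_\infty\rangle<\epsilon$. Set $q=b/a$, so $r-\epsilon<q<r$. By \ref{ringel}(d) infinitely many indecomposables have dimension vector $ah_q$, and they lie in $\cT_q$ because $\langle h_q,h_q\rangle=0$. A stable tube has only finitely many modules of each dimension, so infinitely many homogeneous tubes contain such a module. The quasisimple module of each of these tubes has dimension vector $(a/l)h_q$ for some positive integer $l$ dividing the coordinates of $ah_q$. One value of $l$ occurs infinitely often. Put $c=a/l$ and take the $E_i$ from among the corresponding quasisimples.

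Part (a) holds because the tubes are standard and orthogonal. For (b), we have $\rho_r(E_i)=(ar-b)\langle h_0,h_\infty\rangle/l$, which is positive since $E_i\in\cP_r$. Finally, $E_i$ has injective dimension $1$ and $\tau^{-1}E_i\simeq E_i$. So the isomorphism in (c) is the Auslander--Reiten formula (\cite[\S IV.2]{ASS}), and both sides of the equation are equal to $\langle\udim\, X,\udim\, E_i\rangle$.
\end{proof}

Let $u:M\to N$ be a morphism in $\add\cP_r$. Its {\bf saturated image} is the module $I$, with $uM\leq I\leq N$, defined by $I/uM=t(N/uM)$. Both of the propositions below rest on the following inequality.

\begin{lemma}\label{saturation} Let $u:M\to N$ be a morphism in $\add\cP_r$ with saturated image $I$. Suppose that $0<s\leq r$ and $M\in\add\cP_s$. Then $\rho_s(I)\leq\rho_s(M)$. If equality holds, then every morphism from $M$ to a module in $\cD_r$ factors through $u$.
\end{lemma}

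\begin{proof} By additivity,
$$\rho_s(M)-\rho_s(I)=\rho_s(\ker u)-\rho_s(I/uM).$$
Here $\ker u\in\add\cP_s$ and $I/uM\in\add\cQ_r\subseteq\add\cQ_s$. So the right-hand side is non-negative, and it is zero only if both these modules are zero. In that case $u$ is an embedding with $N/uM\in\add\cP_r$, whence $\Ext^1(N/uM,D)=0$ for all $D\in\cD_r$.
\end{proof}

For each $n\geq1$ apply \ref{small} with $\epsilon=1/n$. Let $Z_n$ be one of the resulting modules and write $c_nh_{q_n}$ for its dimension vector. Thus $Z_n\in\cP_r$ and $q_n\to r$. For $X\in\Amod$ we have $(tX,Z_n)=0$ for all $n$ and $(Z_n,X/tX)=0$ for large $n$. By \ref{small}(c), then, $\dim(X,Z_n)=c_n\rho_{q_n}(X/tX)$ for large $n$, and so
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{\dim(X,Z_n)}{c_n}=\rho_r(X/tX).
\end{equation}

\begin{prop}\label{faithful} The limit
$$\delta(\phi)=\lim_{n\to\infty}\frac{\dim\phi(Z_n)}{c_n}$$
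exists for every pp formula $\phi$. If $\psi\leq\phi$ then $\delta(\psi)\leq\delta(\phi)$, with equality iff $\psi\sim_r\phi$.
\end{prop}

\begin{proof} Let $\psi\leq\phi$, write $F(X)=\phi(X)/\psi(X)$ and take $u:M\to N$ as in \ref{present}. We shall evaluate $F$ only on modules $X$ with $(\cQ_r,X)=0$. So we may factor out $tM$ and $tN$, and assume that $M,N\in\add\cP_r$. Let $I$ be the saturated image of $u$. Applying (\ref{limit}) to the first three terms of the exact sequence
$$0\to(N/uM,Z_n)\to(N,Z_n)\to(M,Z_n)\to F(Z_n)\to0$$
gives
$$\lim_{n\to\infty}\frac{\dim F(Z_n)}{c_n}=\rho_r(M)-\rho_r(N)+\rho_r(N/I)=\rho_r(M)-\rho_r(I).$$
Taking $\psi$ to be $x=0$ shows that $\delta(\phi)$ exists. In general this limit is $\delta(\phi)-\delta(\psi)$, and it is non-negative. If it is zero then $F$ vanishes on $\cD_r$, by \ref{saturation} with $s=r$. That is, $\psi\sim_r\phi$.

For the converse consider the nonzero module
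$$Z=\prod_n Z_n\Big/\bigoplus_n Z_n=\varinjlim_m\prod_{n\geq m}Z_n .$$
A functor which commutes with direct products and direct limits vanishes on $Z$ iff it vanishes on almost all the $Z_n$. If $X\in\cQ_r$ then $(X,Z_n)=0$ for all $n$. If $X\in\cP_r$ then $\Ext^1(X,Z_n)\simeq(Z_n,X)^*=0$ for large $n$. Hence $Z\in\cD_r$. So if $\psi\sim_r\phi$ then $F(Z)=0$, which gives $F(Z_n)=0$ for almost all $n$, and $\delta(\psi)=\delta(\phi)$.
\end{proof}

\section{Factoring through small quasisimple modules}\label{secfactor}

\begin{prop}\label{factor} Let $M\in\Amod$ and $\epsilon>0$. There is a morphism $u:M\to T_1\oplus\dots\oplus T_p$, with $T_j\in\cP_r$ and $\rho_r(T_j)<\epsilon$ for each $j$, such that every morphism from $M$ to a module in $\cD_r$ factors through $u$.
\end{prop}

\begin{proof} Morphisms to modules in $\cD_r$ kill $tM$, so we may assume that $M\in\add\cP_r$. Take $q$, $c$ and $E_1,E_2,\dots$ as in \ref{small}, first decreasing $\epsilon$ enough to ensure that $M\in\add\cP_q$. Choose $n$ with $n\rho_r(E_1)>\rho_r(M)$. Let
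$$u:M\to T=E_1^{d_1}\oplus\dots\oplus E_n^{d_n}$$
be a morphism whose components into $E_i$ form a basis of $(M,E_i)$, for each $i\leq n$. Let $I\leq T$ be its saturated image.

We claim that $(E_i,I)=0$ for some $i\leq n$. Suppose instead that there is a nonzero morphism $E_i\to I$ for each $i\leq n$. By \ref{small}(a) each of these is a split embedding of $E_i$ into the summand $E_i^{d_i}$ of $T$. So $I$ contains a direct summand of $T$ isomorphic to $E_1\oplus\dots\oplus E_n$, and this is then a direct summand of $I$. Since $I\in\add\cP_r$, we obtain $\rho_r(I)\geq n\rho_r(E_1)>\rho_r(M)$, contradicting \ref{saturation} with $s=r$.

Fix $i\leq n$ with $(E_i,I)=0$. Every morphism $M\to E_i$ factors through $u$, hence through $M\to I$. Therefore, by \ref{small}(c),
$$c\rho_q(I)=\dim(I,E_i)\geq\dim(M,E_i)\geq c\rho_q(M).$$
So equality holds in \ref{saturation} with $s=q$, and $u$ has the required property.
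\end{proof}

\section{Undefined width}\label{secwidth}

\begin{theorem}\label{main} Let $A$ be a tubular algebra and $r$ a positive irrational. Whenever $\psi<\phi$ in $L_r$, there are $\phi_1,\phi_2\in L_r$ with
$$\psi\leq\phi_1<\phi,\qquad \psi\leq\phi_2<\phi,\qquad \phi_1+\phi_2=\phi .$$
In particular, every non-trivial interval of $L_r$ contains two incomparable elements.
\end{theorem}

\begin{proof} Represent the two elements by pp formulas $\psi\leq\phi$. By \ref{faithful} the number $\epsilon=\delta(\phi)-\delta(\psi)$ is positive. Let $m\in M$ freely realise $\phi$, and take $u:M\to T_1\oplus\dots\oplus T_p$ as in \ref{factor} for this $\epsilon$. Write $u(m)=(x_1,\dots,x_p)$ and let $\theta_j$ be a pp formula freely realised by $x_j\in T_j$. Since $x_j$ is an image of $m$, we have $\theta_j\leq\phi$.

If $D\in\cD_r$, then each element of $\phi(D)$ has the form $f(m)$ with $f:M\to D$. As $f$ factors through $u$, this element lies in $\sum_j\theta_j(D)$. Hence
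$$\phi\sim_r(\psi+\theta_1)+\dots+(\psi+\theta_p).$$
On the other hand $\dim\theta_j(Z_n)\leq\dim(T_j,Z_n)$, so (\ref{limit}) gives
$$\delta(\psi+\theta_j)\leq\delta(\psi)+\delta(\theta_j)\leq\delta(\psi)+\rho_r(T_j)<\delta(\phi).$$
By \ref{faithful}, each $\psi+\theta_j$ is strictly below $\phi$ in $L_r$. Choose a minimal set of these elements whose sum in $L_r$ is $\phi$. It has at least two members. Let $\phi_1$ be one of them and let $\phi_2$ be the sum of the others. These are incomparable because each is strictly below their sum.
\end{proof}

We recover the theorem of Harland and Prest.

\begin{cor}\label{width} For every tubular algebra $A$ and every positive irrational $r$, the lattice of pp formulas for $\cD_r$ has width $\infty$. When $A$ is countable, $\cD_r$ contains a superdecomposable pure-injective module.
\end{cor}

\begin{proof} The lattice $L_r$ has more than one element, since $\cD_r$ contains the nonzero module $Z$ from the proof of \ref{faithful}. By \ref{main} none of its non-trivial intervals is a chain, so its width is $\infty$. Over a countable ring, a definable subcategory whose lattice of pp formulas has width $\infty$ contains a superdecomposable pure-injective module, by \cite[7.1]{Zie}.
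\end{proof}

\section{Extension to uncountable fields}\label{secuncount}

The conclusion of \ref{main} says more than that the width is undefined. It lets us replace the appeal to \cite[7.1]{Zie} by a direct argument, in the manner of \cite[\S 7]{Zie}, in which the cardinality of $k$ plays no part.

\begin{theorem}\label{superdec} Let $A$ be a tubular algebra over any algebraically closed field and let $r$ be a positive irrational. Then $\cD_r$ contains a superdecomposable pure-injective module.
\end{theorem}

\begin{proof} All the modules in this proof lie in $\cD_r$, so we can compute in $L_r$. Denote its top element by $1$. For each $\phi<1$ choose $D_\phi\in\cD_r$ and $a_\phi\in D_\phi\setminus\phi(D_\phi)$. The element $a=(a_\phi)_\phi$ of $\prod_\phi D_\phi$ satisfies no $\phi<1$. In particular $a\neq0$. Let $N=H(a)$ be as in \ref{hull}(a). This is a nonzero pure-injective module in $\cD_r$, and $a$ has the same pp-type in $N$ as in the product.

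Suppose that $N=N_1\oplus N_2$ with $N_1$ indecomposable, and write $a=a_1+a_2$ accordingly. The projection onto $N_2$ is not an embedding, so by \ref{hull}(a) the element $a_2$ satisfies some $\psi<1$. By \ref{main} we have $1=\phi_1+\phi_2$ with $\psi\leq\phi_i<1$. Each $\phi_i$ is satisfied by $a_2$ but not by $a$, and hence not by $a_1$. So \ref{hull}(b) gives a formula $\chi$ such that $a_1$ satisfies $\chi$ but not
$$\sigma=(\chi\wedge\phi_1)+(\chi\wedge\phi_2).$$
Now $a$ satisfies $\chi+\psi$, so $\chi+\psi=1$. By modularity, $\phi_i=\phi_i\wedge(\chi+\psi)=(\chi\wedge\phi_i)+\psi$ for $i=1,2$. Adding these gives $1=\sigma+\psi$. Since $\chi\wedge\psi\leq\sigma\leq\chi$, modularity also gives
$$\chi=\chi\wedge(\sigma+\psi)=\sigma+(\chi\wedge\psi)=\sigma .$$
This contradicts the choice of $\chi$. Therefore $N$ is superdecomposable.
\end{proof}

\end{document}
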